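# On Prices and Quantities in the Matchbox Two-Sector Model: A Complete Characterization of Optimal Policy and Optimal Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract:** The two-sector Leontief model of optimal growth is solved in the case that had remained open, that of a capital-intensive consumption-good sector. (i) At every discount factor above the extinction threshold, the optimal policy is a fixed piecewise linear map cut by a floor and a ceiling. Both are read off from the orbits of an explicit map of shadow prices. (ii) Apart from two knife-edge discount factors, optimal topological chaos is equivalent to explicit inequalities involving one infinite product. (iii) For an open set of technologies, bifurcation values are dense in an interval of discount factors. For almost every discount factor in that interval, almost every optimal program starting above the floor has a singular limiting distribution with positive entropy.

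*Journal of Economic Literature* Classification Numbers: C61, D90, O41

*Key Words:* two-sector, shadow prices, duality, optimal chaos, bifurcation

*Running Title:* On Prices and Quantities

> *Another feature of our theory, so far without interpretation, is the remarkable duality (symmetry) of the monetary variables … and the technical variables …*
>
> von Neumann (1945)

## 1 Introduction

The RSL model, a version of the matchbox model of Morishima (1969), has two goods, two factors and one technique in each sector. Its optimal policy is nevertheless known only in part. Deng, Fujio and Khan (2022) determine it when the discount factor $\delta$ is at most $1/\theta$, where $\theta$ is the largest growth factor of capital. Fujio, Lei, Deng and Khan (2021) determine it for $\delta>1/\theta$ when the investment-good sector is capital intensive.

When the consumption-good sector is capital intensive, a second rate of transformation $\zeta$ matters. Deng, Fujio and Khan (2022) record that the range $1/\theta<\delta\le1/\zeta$ is unsolved, and they conjecture that chaos may arise there. They add that a full solution is lacking even for the Robinson–Solow–Srinivasan (RSS) model, in which machines are made by labor alone.

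This paper settles the problem with three results. The first gives the optimal policy correspondence for all technologies with a capital-intensive consumption-good sector and all $\delta>1/\theta$. The second is a necessary and sufficient condition for optimal topological chaos, valid at all but two discount factors. With depreciation rate $d$, the condition reduces in the RSS model to $(1-d)\zeta>1>\delta\zeta$. With circulating capital it reduces to $\zeta>1>\delta^2\theta\zeta$. The third shows that no finite list of cases could have described the solution. The policy can jump at a dense set of discount factors, and for almost every discount factor in that range the typical optimal program is chaotic.

The method is to iterate prices instead of guessing a value function. Shadow prices follow a piecewise linear map of the same kind as the one that moves quantities, with each slope $\sigma$ replaced by $1/(\delta\sigma)$. Optimal behavior is determined by the patterns of specialization that both maps can produce.

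The closest earlier work is as follows. Nishimura and Yano (1995, 1996) give sufficient conditions for a chaotic tent map to be optimal when $d=1$. For the RSS model, Khan and Mitra (2005) exhibit an instance of topological chaos. Khan and Mitra (2007, 2012) identify a flat-bottomed "pan map" as the policy at high discount factors and a "check map" at low ones, and study the passage between them for particular technologies. The truncated shape of the policy is their insight, and what is added here is the level of truncation in general. Khan and Mitra (2020) solve the RSS model for discount factors below the labor–output ratio, and Deng, Khan and Mitra (2020) give exact restrictions for its three-period cycles. Deng, Fujio and Khan (2019) solve the RSL model on part of its parameter space.

Several tools are borrowed. The reciprocity of price and quantity multipliers goes back to the dual stability theorem of Jorgenson (1960). Itineraries, and the infinite product attached to period doubling, come from Milnor and Thurston (1988). Renormalization of skew tent maps is classical; see Ito, Tanaka and Nakada (1979). The third result uses theorems of Misiurewicz and Visinescu (1991) and Schnellmann (2011), stated below.

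Section 2 sets up the model. Section 3 gives the policy, Section 4 its dynamics, and Section 5 some special cases. Section 6 concludes, and the Appendix contains all proofs.

## 2 The Model and Preliminaries

### 2.1 The Model

One unit of labor is available in each period. A unit of consumption requires one unit of labor and $a_C$ units of capital. One unit of labor and $a_I$ units of capital produce $b>0$ machines. Capital depreciates at rate $d\in(0,1]$. The planner maximizes the sum of consumption discounted by $\delta\in(0,1)$.

Assume $a_C>a_I\ge0$, measure capital in units of $a_C$, and put
$$\alpha=\frac{a_I}{a_C},\quad \beta=\frac b{a_C},\quad \lambda=1-d,\quad \zeta=\frac{\beta}{1-\alpha}-\lambda,\quad \gamma=\beta+\lambda\alpha,\quad \theta=\frac\gamma\alpha .$$
Then $\gamma=\lambda+\zeta(1-\alpha)$. The RSS model is the case $\alpha=0$, $\theta=\infty$.

A transition from $x$ to $x'$ is feasible if $\lambda x\le x'\le\min\{\theta x,\lambda x+\beta\}$, the bound $\theta x$ being absent when $\alpha=0$. Consumption, multiplied by $\beta$, is
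$$U(x,x')=\min\{\gamma x-\alpha x',\ \beta+\lambda x-x'\}.$$
We assume throughout the $\delta$-normality condition $\delta>1/\theta$, that is, $\delta\gamma>\alpha$. We also assume $\zeta>0$, except in Section 5.3.

### 2.2 Basic Geometry

Let $m(x)=\lambda+\zeta(1-x)$. The first term of $U$ is the smaller one when $x'<m(x)$, and the second when $x'>m(x)$. An extra machine therefore costs $\alpha$ below the full-utilization line $x'=m(x)$, and $1$ above it.

Define the *quantity map* $F$ and the *price map* $P$ on $[0,\infty)$ by
$$F(x)=\begin{cases}\theta x,&x<\alpha,\\ m(x),&\alpha\le x\le1,\\ \lambda x,&x>1,\end{cases}\qquad
P(q)=\begin{cases}q/(\delta\lambda),&q<\delta\lambda,\\ 1-(q-\delta\lambda)/(\delta\zeta),&\delta\lambda\le q\le\delta\gamma,\\ q/(\delta\theta),&q>\delta\gamma.\end{cases}$$
Both are continuous, with $P(\delta\lambda)=1$ and $P(\delta\gamma)=\alpha$. Their orbits are bounded, since $F(x)\le\max\{x,\gamma\}$ and $P(q)\le\max\{q,1\}$.

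The branches pair off as in the table. Here $\varphi_s(q')$ is the price of a machine today when its price tomorrow is $q'$.

| Letter $s$ | Goods produced | Stocks $I_s$ | Prices $J_s$ | $\varphi_s(q')$ | Domain of $\varphi_s$ |
|---|---|---|---|---|---|
| $L$ | machines | $[0,\alpha]$ | $[\delta\gamma,\infty)$ | $\delta\theta q'$ | $[\alpha,\infty)$ |
| $M$ | both | $[\alpha,1]$ | $[\delta\lambda,\delta\gamma]$ | $\delta(\zeta+\lambda-\zeta q')$ | $[\alpha,1]$ |
| $R$ | consumption | $[1,\infty)$ | $[0,\delta\lambda]$ | $\delta\lambda q'$ | $[0,1]$ |

Call $L$ *degenerate* if $\alpha=0$, and $R$ degenerate if $\lambda=0$. For a nondegenerate letter, $\varphi_s$ is the inverse of $P$ on $J_s$. The *itinerary* of an orbit is its sequence of letters.

The middle branches have the fixed points
$$\hat x=\frac{\zeta+\lambda}{1+\zeta},\qquad \hat q=\frac{\delta(\zeta+\lambda)}{1+\delta\zeta}.$$
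Both lie in $(\alpha,1)$, and $\hat x$ is the modified golden-rule stock.

### 2.3 Preliminaries

By standard arguments, the value function $V$ is bounded, continuous, concave and nondecreasing. Put $W=\delta V$. The optimal policy correspondence $h(x)$ is the set of feasible maximizers of $U(x,x')+W(x')$.

Let $Q=W'$, which exists almost everywhere. For $q\ge0$ define
$$X^-(q)=\operatorname{Leb}\{Q>q\},\qquad X^+(q)=\operatorname{Leb}\{Q\ge q\},\qquad X(q)=[X^-(q),X^+(q)]\subseteq[0,\infty].$$
The finite points of $X(q)$ are the maximizers of $W(x)-qx$, so $X$ is the planner's demand for machines. If $q<q'$, then $X^+(q')\le X^-(q)$.

**Definition 1.** An $F$-orbit $(x_t)$ and a bounded sequence $(q_t)$ are *matched* if there are nondegenerate letters $s_t$ such that $x_t\in I_{s_t}$, $q_{t+1}$ is in the domain of $\varphi_{s_t}$, and $q_t=\varphi_{s_t}(q_{t+1})$.

**Lemma 1.** *If $(x_t)$ and $(q_t)$ are matched, then $(x_t)$ is optimal and $x_t\in X(q_t)$ for all $t$.*

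**Definition 2.** A continuous interval map is *topologically chaotic* if it has a cycle whose period is not a power of two.

On a compact interval this is equivalent to positive topological entropy. By Sharkovsky's theorem, such a map has infinitely many periods that are not powers of two. See Block and Coppel (1992).

Two further results are needed, for Theorem 3 only. An *expanding skew tent map* is continuous, with an increasing branch of slope $a>1$ followed by a decreasing branch of slope $-a'<-1$, where $1/a+1/a'\ge1$. It acts on the interval between the first two images of its turning point. Its *kneading sequence* is the itinerary of its maximum value. Such a map $T$ has a unique absolutely continuous invariant probability $\mu$. This measure is ergodic, and by Rokhlin's formula its entropy is $\int\ln|T'|\,d\mu$.

**Theorem MV** (Misiurewicz and Visinescu 1991). *The kneading sequence increases strictly when $a$ and $a'$ increase. For two such maps with nonperiodic turning points, this means that the sequences differ, and that at the first difference the steeper map uses the decreasing branch if and only if that branch has been used an even number of times before.*

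**Theorem S** (Schnellmann 2011, Theorem 1.3). *Let $a$ and $a'$ be $C^1$ functions of a parameter in a compact interval, with positive derivatives. For almost every parameter, the empirical distributions of the orbit of the turning point converge weakly to $\mu$.*

## 3 Optimal Policy: A Floor and a Ceiling

For a floor $k\le\hat x$ and a ceiling $K\in[\hat x,\infty]$, define the continuous map
$$g_{k,K}(x)=\begin{cases}\min\{F(x),K\},&x\le\hat x,\\ \max\{F(x),k\},&x\ge\hat x.\end{cases}$$
To locate $k$ and $K$, introduce the truncated inverse branches of $F$ on $[0,\infty]$:
$$\psi_L(z)=\min\{\alpha,z/\theta\},\quad \psi_M(z)=\operatorname{median}\{\alpha,m^{-1}(z),1\},\quad \psi_R(z)=\max\{1,z/\lambda\}.$$
For degenerate letters set $\psi_L\equiv0$ and $\psi_R\equiv\infty$. These maps do not depend on $\delta$. Each price $q$ acts on closed intervals by
$$B_q[z^-,z^+]=\begin{cases}
[\psi_R(z^-),\psi_R(z^+)],&q<\delta\lambda,\\
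[\psi_M(z^+),\psi_R(z^+)],&q=\delta\lambda,\\
[\psi_M(z^+),\psi_M(z^-)],&\delta\lambda<q<\delta\gamma,\\
[\psi_L(z^-),\psi_M(z^-)],&q=\delta\gamma,\\
[\psi_L(z^-),\psi_L(z^+)],&q>\delta\gamma.
\end{cases}$$
Away from the two turning prices, $B_q$ simply applies the inverse branch named by the letter of $q$.

**Lemma 2.** *For all $x,q\ge0$,*
$$h(x)=\{g_{k,K}(x):k\in X(1),\ K\in X(\alpha)\}\quad\text{and}\quad X(q)=B_qX(P(q)).$$

The first theorem eliminates the value function from this description.

**Theorem 1.** *For every $q\ge0$, with $q_t=P^t(q)$,*
$$X(q)=\bigcap_{n\ge1}B_{q_0}B_{q_1}\cdots B_{q_{n-1}}[0,\infty].\tag{1}$$
*The optimal choices at $x$ are exactly the values $g_{k,K}(x)$, where $k$ ranges over the interval (1) for $q=1$ and $K$ over the interval (1) for $q=\alpha$. For each technology with $(\alpha,\lambda)\ne(0,0)$, both intervals are single points for all but countably many $\delta$.*

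Thus one starts from each of the two marginal costs of a machine, iterates prices forward, and runs quantities backward through the same letters. The intervals in (1) are nested, so every finite $n$ gives rigorous bounds. The untruncated map $F$ is an optimal policy exactly when $X^-(1)\le\lambda$ and $X^+(\alpha)\ge\gamma$.

## 4 Optimal Chaos

### 4.1 Thresholds for the Discount Factor

For $u,v>0$ with $u<1$ and $uv<1$, set
$$(u_0,v_0)=(u,v),\qquad (u_{n+1},v_{n+1})=(u_nv_n,u_n^2),$$
and define
$$\Pi(u,v)=\prod_{n\ge0}(1-u_n)=(1-u)(1-uv)(1-u^3v)(1-u^5v^3)\cdots .$$
We have $u_1,v_1<1$ and $\max\{u_{n+1},v_{n+1}\}\le\max\{u_n,v_n\}^2$. The product therefore converges rapidly to a number in $(0,1-u)$.

Consider the conditions
$$\lambda\zeta>1,\qquad \delta\zeta<1,\qquad \Pi(\delta\zeta,\delta\lambda)>\frac{1-\delta\gamma}{1-\delta\lambda};\tag{A}$$
$$\zeta>1,\qquad \delta^2\theta\zeta<1,\qquad \Pi\Big(\frac1\zeta,\frac1\theta\Big)>\frac{\gamma-1}{\gamma-\alpha}.\tag{B}$$

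**Theorem 2.** *If (A) or (B) holds, every optimal policy $g_{k,K}$ is topologically chaotic. If neither holds, and $\delta\zeta\ne1$ and $\delta^2\theta\zeta\ne1$, then none is.*

Since $\Pi(u,v)<1-u$, condition (A) implies $\alpha<\delta\lambda$, and condition (B) implies $\lambda<\alpha$. The two kinds of chaos are therefore mutually exclusive. Under (A), full utilization is interrupted by periods without investment. Under (B), it is interrupted by periods without consumption.

The two kinds also respond differently to impatience. Chaos of kind (B) persists as $\delta$ falls to the extinction threshold $1/\theta$. When $\alpha>0$, chaos of kind (A) requires $\delta>\alpha/\lambda>1/\theta$, so enough impatience removes it before extinction sets in.

### 4.2 Typical Optimal Programs: Bifurcation Results

Topological chaos need not be observable. A policy with a flat piece can send almost every stock to one orbit, and among expanding maps with a flat piece, aperiodic behavior is rare (Brucks, Misiurewicz and Tresser 1991). The next theorem shows that optimization selects the rare case for almost every discount factor in a whole range.

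Suppose $\zeta>1$ and $\lambda>\alpha\zeta$. Then $\Delta=(1/\gamma,1/\zeta)$ is nonempty. In the RSS model, $\Delta$ is the gap between the known check-map and pan-map ranges. For $\delta\in\Delta$, let $\sigma_t=\lambda$ if $P^t(1)<\delta\lambda$ and $\sigma_t=-\zeta$ otherwise. Put $S_0=1$ and $S_t=\sigma_0\cdots\sigma_{t-1}$.

**Theorem 3.** *Let $\zeta>1$ and $\lambda>\alpha\zeta$. There are a countable set $E\subset\Delta$ and a number $\delta_*\in[1/\gamma,1/\zeta]$ such that the following hold, with $D=(\delta_*,1/\zeta)\setminus E$.*

*(i) For $\delta\in(1/\gamma,\delta_*)\setminus E$, the floor never binds. For $\delta\in D$, the floor is unique, lies in $(\lambda,\hat x)$, and equals*
$$k(\delta)=\lambda+(1-\lambda)\sum_{t\ge0}\frac1{S_t}.\tag{2}$$

*(ii) The function $k$ is strictly increasing on $D$ and increases only by jumps. The discount factors at which it jumps are dense in $(\delta_*,1/\zeta)$, and at each of them $h$ is multi-valued.*

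*(iii) For $\delta\in D$, the optimal program from almost every $x\ge k(\delta)$ reaches $k(\delta)$ in finite time and is not asymptotically periodic. If $\alpha=0$, this holds for almost every $x>0$.*

*(iv) For almost every $\delta\in D$, the empirical distributions of these programs converge to a nonatomic ergodic invariant probability $\nu$, carried by a closed set of Lebesgue measure zero. Its entropy satisfies*
$$\operatorname{ent}(\nu)=\ln\frac1\delta-\int\ln|F'|\,d\nu\ \ge\ \ln\frac1{\delta\zeta}>0.$$

*(v) If $\lambda(\zeta^2-1)\ge\zeta$, then $\delta_*\le\max\{1/\gamma,\ (\zeta(\zeta+\lambda))^{-1/2}\}<1/\zeta$.*

By (v), the set $D$ has positive measure for an open set of technologies.

## 5 Optimal Policy: Some Special Cases

### 5.1 The RSS Case: $a_I=0$

Let $\lambda>0$ and $\zeta>1$. Formula (1) gives $K=\infty$. If $\delta<1/\gamma$, the price $1$ has the letter $L$, so $k=0$ and the check map $F$ is optimal. If $\delta>1/\zeta$, the orbit of $1$ stays in the interior of $J_M$, so $k=\hat x$ and the pan map is optimal. This recovers the known results, and Theorem 3 describes the passage between them.

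**Corollary 1.** *Let $a_I=0$ and $\delta\zeta\neq1$. The optimal policies $g_{k,K}$ are topologically chaotic if and only if $(1-d)\zeta>1$ and $\delta<1/\zeta$.*

### 5.2 The Circulating Capital Case: $d=1$

This is the model of Nishimura and Yano. The exchange of slopes $\sigma\mapsto1/(\delta\sigma)$ turns an infinite slope into a zero slope, so it is the dual of the RSS model.

**Corollary 2.** *Let $d=1$, $a_I>0$, $\delta\zeta\ne1$ and $\delta^2\theta\zeta\ne1$. The optimal policies $g_{k,K}$ are topologically chaotic if and only if $\zeta>1$ and $\delta<1/\sqrt{\theta\zeta}$.*

### 5.3 The Monotone Case: $\zeta\le0$

This elementary case is included for completeness.

**Proposition 1.** *If $\zeta\le0$ and $\delta>1/\theta$, then $h(x)=\{F(x)\}$ for all $x>0$.*

### 5.4 A Numerical Example

Take $a_C=1$, $a_I=0.1$, $b=3.15$ and $d=1/2$. Then $\zeta=3$, $\gamma=3.2$, $\theta=32$ and $\hat x=7/8$.

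At $\delta=0.25$, the two sides of the last inequality in (A) are about $0.215$ and $0.229$, so there is no chaos. At $\delta=0.3$, they are about $0.077$ and $0.047$, so there is chaos. Theorem 3 applies with $\delta_*=5/16$, and bifurcation values are dense in $(5/16,1/3)$. At $\delta=0.32$, the itinerary of the price $1$ begins $MRM^{17}R$, and (1) places the floor within $2\times10^{-8}$ of $7/12$.

## 6 Concluding Remarks

Together with Fujio, Lei, Deng and Khan (2021) and Deng, Fujio and Khan (2022), these results determine the optimal policy of every discounted RSL economy with unequal capital intensities.

Some questions about dynamics remain. Theorem 1 applies at the two discount factors excluded from the converse in Theorem 2, but chaos is not classified there. The statistics of typical programs are determined only in the range of Theorem 3. Finally, the method relies on linear felicity, which lets prices move independently of quantities. It would be useful to know how much of Theorem 3 survives a small amount of curvature.

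## A Supplementary Material

Section A.1 proves the results of the text. Section A.2 contains a lemma on two-branch maps whose proof is independent of the model.

### A.1 Proofs

**Proof of Lemma 1.** Fix $t$, and write $q=q_t$ and $q'=q_{t+1}$. For feasible $(z,z')$ put
$$H(z,z')=U(z,z')+q'z'-qz/\delta .$$

- If $s_t=L$, bounding $U$ by its first term gives $H\le-(q'-\alpha)(\theta z-z')\le0$.
- If $s_t=R$, bounding $U$ by its second term gives $H\le\beta-(1-q')(z'-\lambda z)\le\beta$.
- If $s_t=M$, let $\tau=(1-q')/(1-\alpha)\in[0,1]$. Bounding $U$ by the average of its terms with weights $\tau$ and $1-\tau$ gives $H\le(1-\tau)\beta$.

In each case $(x_t,F(x_t))$ attains the final bound. Let $(z_t)$ be any feasible program, which is necessarily bounded. Multiplying by $\delta^t$ and summing gives
$$\sum_t\delta^tU(z_t,z_{t+1})-q_0z_0/\delta\ \le\ \sum_t\delta^tU(x_t,x_{t+1})-q_0x_0/\delta .$$
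Taking $z_0=x_0$ shows that $(x_t)$ is optimal. Arbitrary $z_0$ then gives $x_0\in X(q_0)$. The same argument applies from each date. ∎

**Proof of Lemma 2.** The constant sequences $\hat x$ and $\hat q$ are matched. Hence $\hat x\in X(\hat q)$, and
$$X^+(1)\le\hat x\le X^-(\alpha).$$

Let $x\le\hat x$. No optimal $x'$ exceeds $F(x)$. For $x<\alpha$ this is feasibility. For $x\ge\alpha$ we have $F(x)=m(x)\ge\hat x$, and to the right of $m(x)$ the objective is a constant plus $W(x')-x'$, which is strictly decreasing there. The planner therefore maximizes $\gamma x+W(x')-\alpha x'$ on $[\lambda x,F(x)]$. Since $\lambda x\le X^-(\alpha)$, the maximizers are $\min\{F(x),K\}$ with $K\in X(\alpha)$.

Let $x\ge\hat x$. No optimal $x'$ is below $F(x)$. For $x>1$ this is feasibility, and for $x\le1$ it follows from $m(x)\le X^-(\alpha)$. The planner maximizes $\beta+\lambda x+W(x')-x'$ on $[F(x),\lambda x+\beta]$. Since $X^+(1)\le\hat x\le\lambda x+\beta$, the maximizers are $\max\{F(x),k\}$ with $k\in X(1)$. This proves the formula for $h$.

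Differentiate the two maximized values. For almost every $x$,
$$Q(x)=\begin{cases}\delta\gamma+\delta F'(x)\,\big(Q(F(x))-\alpha\big)^+,&x<\hat x,\\ \delta\lambda-\delta F'(x)\,\big(1-Q(F(x))\big)^+,&x>\hat x,\end{cases}$$
with $Q=0$ on $(1,\infty)$ if $\lambda=0$. On $I_M$ we have $Q(F(x))\le\hat q$ for $x<\hat x$ and $Q(F(x))\ge\hat q$ for $x>\hat x$. Hence, almost everywhere,
$$Q(x)=\begin{cases}\varphi_L(\max\{\alpha,Q(F(x))\}),&x\in I_L,\\ \varphi_M(\operatorname{median}\{\alpha,Q(F(x)),1\}),&x\in I_M,\\ \varphi_R(\min\{1,Q(F(x))\}),&x\in I_R.\end{cases}\tag{3}$$
In particular $Q\in J_s$ on $I_s$. We now read off the level sets of $Q$, up to null sets.

- If $q<\delta\lambda$, then $Q>q$ on $I_L\cup I_M$. On $I_R$, $Q(x)-q$ has the sign of $Q(\lambda x)-P(q)$.
- If $\delta\lambda<q<\delta\gamma$, then $Q>q$ on $I_L$ and $Q<q$ on $I_R$. On $I_M$, $Q(x)-q$ has the sign of $P(q)-Q(m(x))$.
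- If $q>\delta\gamma$, then $Q<q$ off $I_L$. On $I_L$, $Q(x)-q$ has the sign of $Q(\theta x)-P(q)$.
- If $q=\delta\lambda$, then $\{Q>q\}$ consists of $I_L$ and the part of $I_M$ where $Q(m(x))<1$. The set $\{Q\ge q\}$ consists of $I_L\cup I_M$ and the part of $I_R$ where $Q(\lambda x)\ge1$, or all of $I_R$ if $\lambda=0$.
- If $q=\delta\gamma$, then $\{Q>q\}$ is the part of $I_L$ where $Q(\theta x)>\alpha$. The set $\{Q\ge q\}$ consists of $I_L$ and the part of $I_M$ where $Q(m(x))\le\alpha$.

Taking lengths gives $X(q)=B_qX(P(q))$ in each case. ∎

**Proof of Theorem 1.** *The formula.* Let $Y(q)$ be the right side of (1). Each $B_q$ preserves inclusion and commutes with decreasing intersections, because the $\psi_s$ are monotone and continuous. Hence $Y(q)=B_qY(P(q))$, and $X(q)\subseteq Y(q)$ by Lemma 2.

Call $x$ a *gap point for $q$* if it lies strictly between an endpoint of $X(q)$ and the corresponding endpoint of $Y(q)$. Such a point is outside $X(q)$. By the two recursions, the endpoints in question are $\psi_s(z)$ and $\psi_s(z')$, where $q\in J_s$ and $z,z'$ are corresponding endpoints of $X(P(q))$ and $Y(P(q))$. It follows that $s$ is nondegenerate, $x$ is interior to $I_s$, and $F(x)$ lies strictly between $z$ and $z'$. So $F(x)$ is a gap point for $P(q)$.

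By induction, the orbits of $x$ and $q$ are matched. Lemma 1 gives $x\in X(q)$, a contradiction. There are therefore no gap points, and $X=Y$. The description of $h$ follows from Lemma 2.

*Uniqueness.* Fix the technology. If $\alpha=0<\lambda$, then (1) gives $X(0)=\{\infty\}$. It remains to show that, for fixed $q>0$, the interval $X(q)$ has positive length for only countably many $\delta$.

Suppose it has positive length. Let $n\le\infty$ be the first date with $q_n\in\{\delta\lambda,\delta\gamma\}$. For $t<n$ we have $X(q_t)=\psi_{s_t}(X(q_{t+1}))$. By induction, these intervals have positive length and the letters $s_t$ are nondegenerate. Let $\sigma_t$ be the slope of $F$ on $I_{s_t}$ and $S_t=\sigma_0\cdots\sigma_{t-1}$. Let $r_t=\zeta+\lambda$ if $s_t=M$, and $r_t=0$ otherwise. Then $q_t=\delta(r_t+\sigma_tq_{t+1})$, so for finite $N\le n$,
$$q=\sum_{t<N}\delta^{t+1}r_tS_t+\delta^NS_Nq_N.\tag{4}$$

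If $n<\infty$, take $N=n$. The right side is one of countably many polynomials in $\delta$, each vanishing at $0$. Since $q>0$, each of these equations has finitely many solutions.

If $n=\infty$, then $F$ maps the interior of $X(q_t)$ affinely into the interior of $X(q_{t+1})$ for every $t$. As $F$-orbits are bounded, $(S_t)$ is bounded. Thus $q=\sum_{t\ge0}\delta^{t+1}r_tS_t$, where the series is analytic in the unit disc and vanishes at $0$. This equation has countably many solutions. Moreover, $(s_t)$ is the $F$-itinerary of a rational point in the interior of $X(q)$, so only countably many such equations occur. ∎

**Proof of Theorem 2.** Write
$$T_{u,v}(y)=\max\{(1-y)/u,\ (y-1)/v\}.$$
On two adjacent nondegenerate branches, each of $F$ and $P$ becomes $T_{u,v}$ in the following affine coordinate.

| Row | Map | Letters | $y$ | $(u,v)$ | $c$ |
|---|---|---|---|---|---|
| 1 | $F$ | $M,R$ | $\frac{x-\lambda}{1-\lambda}$ | $(1/\zeta,1/\lambda)$ | $\frac{\alpha-\lambda}{1-\lambda}$ |
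| 2 | $P$ | $M,R$ | $\frac{1-q}{1-\delta\lambda}$ | $(\delta\zeta,\delta\lambda)$ | $\frac{1-\delta\gamma}{1-\delta\lambda}$ |
| 3 | $F$ | $M,L$ | $\frac{\gamma-x}{\gamma-\alpha}$ | $(1/\zeta,1/\theta)$ | $\frac{\gamma-1}{\gamma-\alpha}$ |
| 4 | $P$ | $M,L$ | $\frac{q-\alpha}{\delta\gamma-\alpha}$ | $(\delta\zeta,\delta\theta)$ | $\frac{\delta\lambda-\alpha}{\delta\gamma-\alpha}$ |

In each row, $M$ corresponds to $c\le y\le1$ and the other letter to $y\ge1$. In rows 2 and 3 we have $v<1$, and positivity of the original variable means $y<1/(1-v)$.

*Sufficiency.* Under (A) we have $\alpha<\lambda$, so $c<0$ in row 1. Rows 1 and 2 then both satisfy $u<1$, $uv<1$ and $c<\Pi(u,v)$. Under (B) we have $\lambda<\alpha$, so $c<0$ in row 4. Also $\delta\zeta<1$, because $\delta\theta>1$. Rows 3 and 4 then satisfy the same three inequalities.

Apply Lemma A1(b) to both rows with the same large $n$. It gives an $F$-cycle $(x_t)$ of period $3\cdot2^n$ and a $P$-cycle $(q_t)$ with the same itinerary, all points being interior to their branches. These are matched, so $x_t\in X(q_t)$.

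If $x_t\le\hat x$, the letter is $L$ or $M$, so $q_{t+1}>\alpha$ and $x_{t+1}\le X^-(\alpha)$. If $x_t\ge\hat x$, the letter is $M$ or $R$, so $q_{t+1}<1$ and $x_{t+1}\ge X^+(1)$. Thus $(x_t)$ is a cycle of every optimal $g_{k,K}$.

*Necessity.* Suppose an optimal $g=g_{k,K}$ is chaotic. It has infinitely many cycles whose periods are not powers of two. Choose one, $(x_t)$, that avoids $\{0,\alpha,1,k,K\}$. Near each $x_t$, the map $g$ equals $F$ and is affine, and the letter $s_t$ is nondegenerate.

The least period $p$ of $(s_t)$ is not a power of two. Indeed, $x_0,x_p,x_{2p},\dots$ is a cycle of a single affine map, so the period of $(x_t)$ divides $2p$.

Near $x_t$ we have $W(x)=\delta U(x,F(x))+\delta W(F(x))$. The superdifferential $\partial W(x_t)$ is therefore the image of $\partial W(x_{t+1})$ under the affine formula for $\varphi_{s_t}$. By (3), $\partial W(x_t)$ is a compact subinterval of $J_{s_t}$. The midpoints $q_t$ of these intervals form a periodic $P$-orbit with $q_t\in J_{s_t}$.

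The letters $L$ and $R$ cannot both occur. Suppose they do. The least stock on the cycle is below $\alpha$. Its predecessor does not have the letter $L$, since $\theta>1$, so this stock is at least $\lambda$. Thus $\lambda<\alpha$. Next, all prices are positive, since a zero price would persist and exclude $L$. The least price is at most $\delta\lambda$. Its predecessor does not have the letter $R$, since $P(q)>q$ on $(0,\delta\lambda]$, so this price is at least $\alpha$. Thus $\alpha\le\delta\lambda$, a contradiction.

Two cases remain. In both, the price cycle cannot both avoid $y=1$ and have a period that is a power of two. If it did, it would determine the letters, and $p$ would be a power of two.

Suppose the letters are $M$ and $R$. Lemma A1(a), applied to row 1, gives $\lambda\zeta>1$. In row 2, Lemma A1(a) excludes $\delta\zeta>1$, so $\delta\zeta<1$. If $c\ge\Pi(u,v)>0$ in row 2, the price cycle avoids $y=0$, and hence $y=1$. By Lemma A1(c) its period is then a power of two, which is impossible. So (A) holds.

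Suppose the letters are $M$ and $L$. Lemma A1(a) and (c), applied to row 3, give $\zeta>1$ and the last inequality in (B). If $\delta^2\theta\zeta>1$, then row 4 has $u>1$ or $u<1<uv$, because $\delta\zeta\neq1$. Lemma A1(a) excludes both. So $\delta^2\theta\zeta<1$, and (B) holds. ∎

**Proof of Theorem 3.** Note that $\lambda>\alpha\ge0$. Write $q_t=P^t(1)$.

*Step 1: the price map.* For $\delta\in\Delta$ we have $\alpha<P(1)<\delta\lambda<1<\delta\gamma$. On $[P(1),1]$, the map $P$ is an expanding skew tent map with slopes $1/(\delta\lambda)$ and $-1/(\delta\zeta)$, since $\delta\lambda+\delta\zeta\ge\delta\gamma>1$.

Let $E$ be the set of $\delta\in\Delta$ for which $(\sigma_t)$ is eventually periodic. In the coordinate of row 2, $y_t=1+\delta\sigma_ty_{t+1}$ and $y_0=0$. Hence
$$\sum_{t\ge0}\delta^tS_t=0.$$
For a fixed sequence $(\sigma_t)$, this series is analytic for $|\delta|<1/\zeta$ and has constant term $1$. So $E$ is countable. For $\delta\notin E$, the orbit $(q_t)$ never meets $\delta\lambda$ and never returns to $1$.

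*Step 2: monotonicity.* Let $\delta<\delta'$ lie in $\Delta\setminus E$. By Theorem MV, their price itineraries differ. At the first difference, $\delta$ has the letter $M$ exactly when the common prefix contains an even number of $M$'s. The composition of the $\psi_s$ along that prefix is nondecreasing in the even case and nonincreasing in the odd case. Since $\psi_M\le1\le\psi_R$, formula (1) gives
$$X^+_\delta(1)\le X^-_{\delta'}(1).$$

Let $\delta_*$ be the infimum of those $\delta\in\Delta\setminus E$ with $X_\delta^+(1)>\lambda$, or $1/\zeta$ if there are none. For $\delta<\delta_*$ outside $E$, the floor never binds, because $F\ge\lambda$ on $[\hat x,\infty)$. For $\delta\in D$ we have $X^-_\delta(1)>\lambda$.

*Step 3: the orbit of the floor.* Fix $\delta\in D$ and $k\in X(1)$. By Lemma 2, choose $x_t\in X(q_t)$ with $x_0=k$ and $x_t=\psi_{s_t}(x_{t+1})$. Since $q_t<1$ for $t\ge1$, every $x_t\ge k>\lambda>\alpha$. The truncations in $\psi_M$ and $\psi_R$ are therefore inactive. Thus $x_t=F^t(k)\ne1$, and $k$ has the same itinerary as the price $1$. This itinerary is not eventually periodic, so $k<\hat x$.

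The set
$$\Lambda_k=\{x\in[k,m(k)]:F^t(x)\ge k\text{ for all }t\ge0\}$$
is compact, is mapped into itself by $F$, and contains $k$. It lies at a distance $\eta>0$ from $\{\alpha,1\}$, since $F(1)=\lambda<k$.

*Step 4: expansion.* Let $j\ge0$ be the largest integer with $\lambda^jm(k)\ge k$. We claim that $\zeta\lambda^j>1$.

Suppose not. The decreasing affine map $f=\lambda^jm$ then sends $[k,f(k)]$ into itself, and $f(k)<k/\lambda$. Take $x\in\Lambda_k\cap[k,f(k)]$. Since $\lambda x<k$, we have $x<1$. For $0\le i<j$,
$$\lambda^im(x)\ge f(x)/\lambda\ge k/\lambda>1.$$
So the itinerary of $x$ begins $MR^j$, and $F^{j+1}(x)=f(x)$ is again in $\Lambda_k\cap[k,f(k)]$. This makes the itinerary of $k$ periodic, a contradiction.

On $\Lambda_k$, a run of $R$'s has length at most $j$. Each block $MR^i$ with $i\le j$ expands by at least $\zeta\lambda^j>1$. Hence there are $C\in(0,1]$ and $\rho>1$ with
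$$|(F^t)'(x)|\ge C\rho^t\qquad(x\in\Lambda_k,\ t\ge0).\tag{5}$$
Two points of $X(1)$ have the same itinerary and bounded orbits, so by (5) they coincide. In the coordinate of row 1, $y_t=1+y_{t+1}/\sigma_t$. Iterating and using (5) gives (2). This proves (i).

*Step 5: $\Lambda_k$ is null.* By (5), $\Lambda_k$ contains no interval. Also by (5), for $x\in\Lambda_k$ the map $F^t$ sends an interval centered at $x$ affinely onto the open interval of radius $C\eta$ about $F^t(x)$, because all intermediate images have radius at most $\eta$. These intervals shrink to $x$ as $t\to\infty$.

If $x$ were a density point of $\Lambda_k$, the proportion of the image intervals occupied by $\Lambda_k$ would tend to one. Along a subsequence the images converge to an interval in which the closed set $\Lambda_k$ has full measure. Then $\Lambda_k$ contains that interval, a contradiction.

*Step 6: proof of (ii).* Distinct points of $D$ give floors with distinct $F$-itineraries. By Step 2, $k$ is strictly increasing on $D$.

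Let $\delta_1<\delta_2$ lie in $D$. By Step 3, the values of $k$ on $D\cap[\delta_1,\delta_2]$ lie in the closed null set $\Lambda_{k(\delta_1)}$. The jump intervals of $k$ therefore have full measure in $[k(\delta_1),k(\delta_2)]$. So $k$ increases only by jumps, and it jumps in every subinterval.

The function $W$ depends continuously on $\delta$, uniformly in $x$. At a jump, both one-sided limits of $k$ therefore belong to $X(1)$. They exceed $F(1)=\lambda$, so both belong to $h(1)$.

*Step 7: proof of (iii).* Since $m(k)\in X(q_1)$ and $q_1>\alpha$, we have $m(k)\le X^-(\alpha)$. Thus $h(x)=\{\max\{F(x),k\}\}$ for $x\ge k$. For $x>m(k)$ we have $F(x)\le\max\{\lambda x,\hat x\}$, so every optimal program from $[k,\infty)$ enters $[k,m(k)]$.

A program that never reaches $k$ is then an $F$-orbit that enters $\Lambda_k$. The slopes of $F$ are nonzero, so the initial stocks of such programs form a null set. If the orbit of $k$ approached a cycle, that cycle would lie in $\Lambda_k$, away from $1$. The itinerary of $k$ would then be eventually periodic, which it is not.

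If $\alpha=0$, then $K=\infty$, and each $x<k$ moves to $m(x)>k$. This extends the conclusion to almost every $x>0$.

*Step 8: proof of (iv).* We have $X(1)=\{k\}$, and $X(q_1)=\{m(k)\}$ by Lemma 2. Thus $X(q)\subseteq[k,m(k)]$ for $q\in[q_1,1]$.

Let $G$ be the set of $q\in[q_1,1]$ whose orbits avoid $\delta\lambda$. It contains every $q_t$ and has countable complement. As in Step 3, for $q\in G$ each point of $X(q)$ lies in $\Lambda_k$ and has the itinerary of $q$. By (5), $X(q)$ is a single point $\chi(q)$, and $F\circ\chi=\chi\circ P$. The map $\chi$ is monotone. It is also injective, because $P$ is expanding and so an itinerary determines a price.

Let $\mu$ be the absolutely continuous invariant probability of $P$, and put $\nu=\chi_*\mu$. Then $(F,\nu)$ is isomorphic to $(P,\mu)$. So $\nu$ is nonatomic and ergodic, and it is carried by $\Lambda_k$. Since $|P'(q)|=1/(\delta|F'(\chi(q))|)$ and $|F'|\le\zeta$ on $\Lambda_k$, Rokhlin's formula gives the stated entropy.

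Apply Theorem S on compact subintervals of $\Delta$, with parameter $-\delta$. For almost every $\delta$, the empirical distributions of $(q_t)$ converge to $\mu$. The monotone extension $X^-$ of $\chi$ is continuous $\mu$-almost everywhere. Hence the empirical distributions of $x_t=\chi(q_t)$ converge to $\nu$.

*Step 9: proof of (v).* The inequality $\lambda(\zeta^2-1)\ge\zeta$ is equivalent to $m(\lambda)\ge\hat x/\lambda$. Take $\delta\in\Delta\setminus E$ with $\delta^2\zeta(\zeta+\lambda)>1$. The itinerary of the price $1$ begins $MR$. In row 2,
$$y_2=\frac{1-u}{uv}<\frac1{1+u},$$
which says that $q_2>\hat q$.

By (3), the jump of $Q$ at $\hat x$ is at most $\delta\zeta<1$ times itself, so it is zero. Therefore $X^+(q_2)<\hat x$. Since $\hat x>\lambda$,
$$\psi_R(X^+(q_2))<\hat x/\lambda\le m(\lambda).$$
It follows that $X^-(1)=\psi_M(\psi_R(X^+(q_2)))>\lambda$, and so $\delta\ge\delta_*$. ∎

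**Proof of Corollaries 1 and 2.** If $\alpha=0$, condition (B) fails. The right side of the last inequality in (A) equals $1-u/(1-v)$ with $(u,v)=(\delta\zeta,\delta\lambda)$.

If $\lambda=0$, condition (A) fails. The right side of the last inequality in (B) equals $1-u/(1-v)$ with $(u,v)=(1/\zeta,1/\theta)$.

In both cases, Lemma A1(d) shows that the last inequality follows from the first two. Now apply Theorem 2. ∎

**Proof of Proposition 1.** Here $\alpha<\gamma\le\lambda<1$, and still $\hat q\in(\alpha,1)$. The proof of Lemma 1 does not use the sign of $\zeta$.

Every $F$-orbit from $x>0$ enters $[\alpha,1]$ after a finite run of $L$'s or of $R$'s, and stays there. Set $q_t=\hat q$ from the date of entry, and define earlier prices by $q_t=\varphi_{s_t}(q_{t+1})$. Prices are at least $\hat q$ along a run of $L$'s and at most $\hat q$ along a run of $R$'s. The sequences are therefore matched.

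Each $q_{t+1}$ is interior to the domain of $\varphi_{s_t}$. The bound on $H(x_t,z')$ in the proof of Lemma 1 is thus attained only at $z'=F(x_t)$, which gives uniqueness. ∎

### A.2 Auxiliary Results

**Lemma A1.** *Let $u,v>0$, and let $T=T_{u,v}$ act on the real line.*

*(a) If $u\ge1$ or $uv\ge1$, every cycle has period $1$, $2$ or $4$. If $u>1$ or $u<1<uv$, no cycle contains the point $1$.*

*(b) Let $u<1$, $uv<1$ and $c<\Pi(u,v)$. For all large $n$, there is a cycle of period $3\cdot2^n$ that lies above $c$, avoids $1$, and lies below $1/(1-v)$ if $v<1$. Its pattern of visits to the two sides of $1$ depends only on $n$.*

*(c) If $u<1$ and $uv<1$, the period of every cycle contained in $[\Pi(u,v),\infty)$ is a power of two.*

*(d) If $u,v<1$, then $\Pi(u,v)>1-u/(1-v)$.*

*Proof.* All cycles lie in $[0,\infty)$. The fixed points are $y^*=1/(1+u)$ and, if $v<1$, the point $1/(1-v)$, above which orbits diverge. Call a cycle *proper* if it is not a fixed point. If $v<1$, a proper cycle lies below $1/(1-v)$.

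At every point $y\ge1$ of a proper cycle we have $T(y)<y$. The largest point of the cycle therefore has a predecessor below $1$. Writing $y_0$ for the least point, we obtain
$$y\le(1-y_0)/u\quad\text{for every point $y$ of the cycle}.\tag{6}$$

If $u\ge1$, a proper cycle lies in $[0,1]$, where $T$ is affine. This forces $u=1$ and period two. Since $1$ is not a fixed point, (a) holds for $u\ge1$.

*Renormalization.* Now let $u<1$, and write $T_n=T_{u_n,v_n}$, using the recursion of Section 4.1. For $y=(1-u)z\le1$, direct substitution gives
$$T^2(y)=(1-u)\,T_1(z).$$

Take a $T_1$-cycle other than the fixed point $1/(1-u^2)$. Multiplied by $1-u$, it lies below $y^*$, and its image under $T$ lies above $y^*$. It therefore lifts to a $T$-cycle with twice the period and with least point multiplied by $1-u$. Moreover, $T((1-u)z)-1$ has the sign of $1-z$. So the pattern of the lifted cycle depends only on the pattern of the original one.

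Conversely, a proper $T$-cycle is such a lift whenever
$$y_0\ge\ell:=1-u-\frac{uv}{1+u}=(1-u)\Big(1-\frac{u_1}{1-v_1}\Big).\tag{7}$$
To see this, note that points below $y^*$ map above $y^*$, and points of $(y^*,1]$ map below $y^*$. At a point $y>1$ of the cycle, (6) and (7) give
$$T(y)\le\frac{1-u-y_0}{uv}\le y^*.$$
The cycle thus alternates between the two sides of $y^*$, as required.

*(a)* If $u<1\le uv$, then $\ell<0$. Every proper cycle is therefore a lift from $T_1$, for which $u_1\ge1$. Its period is $2$ or $4$. If it contains $1$, it contains $0$. The $T_1$-cycle then contains $0$ and its only preimage $1$, which forces $u_1=1$.

*(b)* As $n\to\infty$ we have $u_n,v_n\to0$. For large $n$, the points
$$z_0=\frac{1-u_n-u_nv_n}{1-u_n^2v_n},\qquad z_2=1-u_nz_0,\qquad z_1=1+v_nz_2$$
satisfy $0<z_0<z_2<1<z_1$ and form a $T_n$-cycle $z_0\to z_1\to z_2\to z_0$. All three tend to $1$.

Lifting $n$ times gives a $T$-cycle of period $3\cdot2^n$ whose pattern depends only on $n$. Its least point is $z_0\prod_{i<n}(1-u_i)$, which tends to $\Pi(u,v)$. For large $n$, the cycle lies above $c$ and avoids $0$, and hence it avoids $1$.

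*(d)* If $u,v<1$, every point of a cycle satisfies $(1-y)/u\le T(y)\le1/(1-v)$. Applying this to the least points of the cycles in (b) gives
$$\Pi(u,v)\ge1-\frac u{1-v}.$$
Whenever $u<1$ and $uv<1$, this weak inequality applies to $(u_1,v_1)$. Hence
$$\Pi(u,v)=(1-u)\,\Pi(u_1,v_1)\ge\ell.\tag{8}$$
For $v<1$ we have $\ell>1-u-uv/(1-v)=1-u/(1-v)$, which proves (d).

*(c)* By (7) and (8), a proper cycle in $[\Pi(u,v),\infty)$ is the lift of a $T_1$-cycle in $[\Pi(u_1,v_1),\infty)$ with half the period. Induction on the period completes the proof. ∎
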